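\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[P\'olya's urn with hypergraph based interactions]{P\'olya's urn with hypergraph based interactions: convergence and the law of the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every vertex of a finite hypergraph carries a bin. At each step, every hyperedge gives one ball to one of its bins, chosen proportionally to the current ball counts. We prove that the proportions of balls converge almost surely for every hypergraph, as conjectured by Alves, Barros and Lima. The limit lies in the relative interior of an explicit polytope, and its law has a positive $C^\infty$ density there. Up to a smooth factor bounded above and below, this law is that of the entropy projection onto the polytope of a vector of independent Gamma variables. The factor equals one if the hyperedges are served one at a time. The results on the law are new already for regular bipartite graphs. We also prove almost sure convergence for every reinforcement exponent $\alpha>0$, which answers a question of Lima.
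\end{abstract}

\maketitle

\section{Introduction and statement of results}

We study the following urn model of Bena\"im, Benjamini, Chen and Lima \cite{BBCL}. Let $H=(V,E)$ be a finite hypergraph: $V=[m]$, and $E$ is a list of $N$ nonempty subsets of $V$ that cover $V$, with repetitions allowed. For a vector $v$ and $I\in E$, write $v_I=\sum_{i\in I}v_i$. Vertex $i$ holds $B_i(n)$ balls after $n$ steps, where $B_i(0)\ge1$ is a given integer. At step $n+1$ the hyperedges independently select one vertex each, according to
\begin{equation}\label{model}
\PP[\,I\text{ selects }i\mid B(0),\dots,B(n)\,]=\frac{B_i(n)}{B_I(n)},\qquad i\in I,
\end{equation}
and every selection adds a ball to the selected vertex. The total number of balls is $N_n=N_0+nN$, and $x(n)=B(n)/N_n$ is the vector of proportions.

For connected graphs, Chen and Lucas \cite{CL} proved that $x(n)$ has a deterministic limit if the graph is not balanced-bipartite, and that it converges to a point of an interval if the graph is regular bipartite. Lima \cite{Lima} proved convergence for the remaining graphs. Alves, Barros and Lima \cite{ABL} proved convergence for hypergraphs whose incidence matrix is injective on vectors of sum zero. For general hypergraphs they located the limit set, obtained convergence on the event that it avoids the boundary of the simplex, and conjectured that convergence always holds (see also \cite[Question 3]{Lima}).

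Let $\Sigma$ be the simplex of probability vectors on $V$, and put
\[
L(v)=-\sum_{i=1}^m v_i+\frac1N\sum_{I\in E}\log v_I .
\]
Let $\Omega$ be the set of maximizers of $L$ on $\Sigma$. It is a polytope (Lemma \ref{polytope}), and we write $\Omega^\circ$ for its relative interior. If $\Omega$ is a point, then $\Omega^\circ=\Omega$. Our first result confirms the conjecture.

\begin{theorem}\label{convergence}
For every finite hypergraph, $x(n)$ converges almost surely to a point $x(\infty)\in\Omega^\circ$.
\end{theorem}

In particular, the set of vertices with a positive limiting proportion is deterministic. This rules out the examples sought in \cite{ABL}, in which the limit would lie on the boundary of $\Sigma$ with probability strictly between $0$ and $1$.

The law $\mu$ of $x(\infty)$ was left open in \cite{CL} for regular bipartite graphs, and is the subject of \cite[Question 1]{Lima}. To describe it, for $u\in(0,\infty)^m$ let
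\[
\pi(u)=\operatorname*{arg\,min}_{v\in\Omega}\ \sum_{i=1}^m v_i\log\frac{v_i}{u_i}.
\]
Let $W_1,\dots,W_m$ be independent, with $W_i$ Gamma distributed of shape $B_i(0)$ and rate $1$, and let $\nu$ be the law of $\pi(W)$. We also consider the \emph{sequential urn}. It differs from \eqref{model} only in that, within each step, the hyperedges select one after another in a fixed order, and the counts are updated after each selection.

\begin{theorem}\label{law}
Let $H$ be a finite hypergraph.
\begin{enumerate}[\rm(a)]
\item In the sequential urn, $x(n)$ converges almost surely and its limit has law $\nu$.
\item In the urn \eqref{model}, $d\mu=h\,d\nu$, where $h\in C^\infty(\Omega^\circ)$ and $C^{-1}\le h\le C$ for some constant $C$.
\end{enumerate}
If $\dim\Omega\ge1$, then $\mu$ has a strictly positive $C^\infty$ density with respect to Lebesgue measure on $\Omega^\circ$.
\end{theorem}

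Thus the limit is deterministic if and only if $\Omega$ is a point. For a single hyperedge, $\nu$ is the classical Dirichlet law. The factor $h$ cannot be dropped in general (Remark \ref{example}). For one edge repeated several times, \eqref{model} is a two-colour urn with multiple drawings, whose limit was known to be absolutely continuous \cite{CK}; see also \cite{KS}.

Since the bounds on $h$ hold up to the boundary, they determine the boundary behavior of $\mu$.

\begin{corollary}\label{bipartite}
Let $H$ be a connected regular bipartite graph with bipartition $A\cup A'$. Then $x(\infty)$ equals some $p\in(0,2/m)$ on $A$ and $2/m-p$ on $A'$. The density of $p$ is smooth and positive, and lies between two constant multiples of the density of
\[
\frac2m\Bigg(1+\bigg(\frac{\prod_{j\in A'}W_j}{\prod_{i\in A}W_i}\bigg)^{2/m}\Bigg)^{-1}.
\]
If $b=\min_{i\in A}B_i(0)$ is attained at exactly $k$ vertices of $A$, then the density of $p$ is of exact order $p^{\,mb/2-1}(\log\frac1p)^{k-1}$ as $p\to0$.
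\end{corollary}

The model of \cite{BBCL} also has an exponent $\alpha>0$: the probability in \eqref{model} becomes $B_i(n)^\alpha/\sum_{j\in I}B_j(n)^\alpha$. For graphs, convergence was proved there when $\alpha<1$; see \cite{Qin} for recent work on infinite networks in this regime. The case $\alpha>1$ is \cite[Question 2]{Lima}. For the related WARM model of \cite{HHKR} with $\alpha>1$, Basu and Bena\"im \cite{BB} proved convergence for generic parameters.

\begin{theorem}\label{allalpha}
For every finite hypergraph and every $\alpha>0$, $x(n)$ converges almost surely. If $\alpha<1$, the limit is deterministic and has positive coordinates.
\end{theorem}

The starting point for Theorem \ref{convergence} is the function $\sum_iw_i\log v_i$, $w\in\Omega$, which Chen and Lucas \cite{CL} used as a Lyapunov function for the limiting ODE. We apply it to the urn itself, with harmonic sums in place of logarithms, a device familiar from reinforced walks \cite{PV}. The error terms are then summable even near the boundary. Convergence follows as in the analysis of alternating minimization by Csisz\'ar and Tusn\'ady \cite{CT}.

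For Theorem \ref{law} we couple the sequential urn with an auxiliary process that has $\dim\Omega$ exact conserved quantities. The coupling is a discrete form of the classical embedding of urns in Yule processes, conditioned on their limits \cite{AK,Kendall}. The urn \eqref{model} is obtained from the sequential one by a change of measure. The main difficulty is smoothness, because the Radon--Nikodym derivative depends on the entire path. We truncate it and balance the truncation error against Fourier decay, in the spirit of \cite{FP}; the decay comes from a holomorphic extension in $W$. Theorem \ref{allalpha} uses the \L ojasiewicz inequality as in \cite{Tadic,Benaim}, once the boundary has been dealt with.

Section \ref{s:prelim} describes $\Omega$, and Section \ref{s:conv} proves Theorem \ref{convergence}. Theorem \ref{law} is proved in Sections \ref{s:seq}--\ref{s:smooth}, and Theorem \ref{allalpha} in Section \ref{s:alpha}. Section \ref{s:final} contains some remarks and the questions that remain.

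\section{The polytope of limits}\label{s:prelim}

Throughout, $\|\cdot\|$ is the supremum norm, and functions act on vectors coordinatewise. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $H$ and $B(0)$, and may change from line to line. Further dependence is shown by subscripts.

Each hyperedge receives a ball from itself at every step, so
\begin{equation}\label{edge}
B_I(n)\ge n+1 .
\end{equation}
Hence $x(n)$ stays in the compact convex set
\[
\Delta=\{v\in\Sigma:\ v_I\ge(N_0+6N)^{-1}\text{ for all }I\in E\},
\]
near which $L$ is smooth. The vector field of the model is
\[
F_i(v)=v_i\,\partial_iL(v)=-v_i+\frac1N\sum_{I\ni i}\frac{v_i}{v_I}.
\]
Let $S$ be the union of the supports of the points of $\Omega$, and let
\[
K=\{k\in\R^m:\ k_i=0\text{ for }i\notin S,\ \ k_I=0\text{ for all }I\in E\}.
\]
Let $\Pi$ be the orthogonal projection onto $K$, and put $\Theta(u)=\Pi(\log u)$. This involves only the coordinates in $S$, so it is defined whenever these are positive. Part (b) below is a form of Birch's theorem \cite{Birch}.

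\begin{lemma}\label{polytope}
\begin{enumerate}[\rm(a)]
\item Every $k\in K$ has sum zero, so $\Theta(cu)=\Theta(u)$ for $c>0$. For $w\in\Omega$ we have $\Omega=(w+K)\cap[0,\infty)^m$, and $\Omega^\circ=\{v\in\Omega:v_i>0\text{ for all }i\in S\}$.
\item $\Theta:\Omega^\circ\to K$ is a smooth diffeomorphism, and $\pi(u)$ is the unique point of $\Omega^\circ$ with $\Theta(\pi(u))=\Theta(u)$.
\item If $K\ne\{0\}$, then $Y=\Theta(W)$ has a positive $C^\infty$ density $g$ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\Omega$ is nonempty and convex, so it contains a point $w$ with support $S$. By optimality, $\partial_iL(w)$ is the same for all $i\in S$. Since $\sum_iw_i\partial_iL(w)=0$, this common value is zero. Thus for $k\in K$,
\[
\sum_ik_i=\sum_ik_i\,\frac1N\sum_{I\ni i}\frac1{w_I}=\frac1N\sum_I\frac{k_I}{w_I}=0 .
\]
By strict concavity of the logarithm, $v\in\Sigma$ belongs to $\Omega$ if and only if $v_I=w_I$ for all $I$. The descriptions of $\Omega$ and $\Omega^\circ$ follow.

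(b) For $y\in K$, the function $\sum_{i\in S}v_i\log v_i-\langle y,v\rangle$ is strictly convex on $\Omega$. Its slope from any point of $\Omega\setminus\Omega^\circ$ towards $\Omega^\circ$ is $-\infty$. So it has a unique minimizer, which lies in $\Omega^\circ$ and is characterized by $\Theta(v)=y$. The derivative $k\mapsto\Pi((k_i/v_i)_i)$ of $\Theta$ is positive definite on $K$, so $\Theta$ is a diffeomorphism. For $y=\Theta(u)$, the function above differs by a constant on $\Omega$ from the one that defines $\pi(u)$.

(c) The characteristic function of $Y$ at $\zeta\in K$ is $\prod_i\Gamma(B_i(0)+\ii\zeta_i)/\Gamma(B_i(0))$, which decays exponentially. Hence $g$ is smooth. It is positive because $\log W$ has a continuous positive density on $\R^m$.
\end{proof}

\section{Convergence at linearity: Proof of Theorem \ref{convergence}}\label{s:conv}

Let $\psi(k)=\sum_{j=1}^{k-1}1/j$. Then $\psi(k)-\log k$ lies in $[0,1]$ and converges as $k\to\infty$. For $w\in\Omega$ define
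\[
U_n(w)=\sum_{i}w_i\big[\psi(N_n)-\psi(B_i(n))\big],
\]
a sum of nonnegative terms. Let $\mathcal F_n=\sigma(B(0),\dots,B(n))$ and $L^*=\max_\Sigma L$.

\begin{lemma}\label{super}
For all $w\in\Omega$ and $n\ge0$,
\[
\E[U_{n+1}(w)\mid\mathcal F_n]\le U_n(w)-\frac N{N_n}\big(L^*-L(x(n))\big)+\frac{N^2}{(n+1)^2}.
\]
\end{lemma}

\begin{proof}
Write $B=B(n)$ and $\delta_i=B_i(n+1)-B_i(n)$. Given $\mathcal F_n$, the variable $\delta_i$ is a sum of independent indicators with total mean $B_i\sum_{I\ni i}1/B_I$. By \eqref{edge},
\[
\E[\delta_i(\delta_i-1)\mid\mathcal F_n]\le\E[\delta_i\mid\mathcal F_n]^2\le\frac{N^2B_i^2}{(n+1)^2}.
\]
Also $\psi(B_i+\delta_i)-\psi(B_i)\ge\delta_i/B_i-\delta_i(\delta_i-1)/B_i^2$. Therefore
\[
\sum_iw_i\,\E[\psi(B_i+\delta_i)-\psi(B_i)\mid\mathcal F_n]\ge\frac1{N_n}\sum_I\frac{w_I}{x_I(n)}-\frac{N^2}{(n+1)^2}.
\]
The inequality $u\ge1+\log u$ gives $\sum_Iw_I/x_I(n)\ge N(1+L^*-L(x(n)))$. We conclude using $\psi(N_{n+1})-\psi(N_n)\le N/N_n$.
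\end{proof}

By Lemma \ref{super},
\[
U_n(w)+\sum_{k<n}\frac N{N_k}\big(L^*-L(x(k))\big)+\sum_{k\ge n}\frac{N^2}{(k+1)^2}
\]
is a nonnegative supermartingale. Apply this to the finitely many vertices of $\Omega$, and note that $U_n(w)$ is linear in $w$. Almost surely, $U_n(w)$ has a finite limit for all $w\in\Omega$ simultaneously, and $\sum_n(L^*-L(x(n)))/N_n<\infty$. Fix such a realization.

Taking $w\in\Omega^\circ$ shows that $\inf_nx_i(n)>0$ for each $i\in S$. In particular $B_i(n)\to\infty$ for $i\in S$, so $\sum_{i\in S}w_i\log x_i(n)$ converges for every $w\in\Omega$.

Since $\sum_n1/N_n=\infty$, along some subsequence $L(x(n))\to L^*$ and $x(n)$ tends to a point $w^*$. This point belongs to $\Omega^\circ$. The relative entropy $\sum_{i\in S}w_i^*\log(w_i^*/x_i(n))$ converges, and it tends to $0$ along the subsequence. Hence it tends to $0$, and $x(n)\to w^*$ by Pinsker's inequality. \qed

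\section{The sequential urn: Proof of Theorem \ref{law}(a)}\label{s:seq}

Number the hyperedges $I_0,\dots,I_{N-1}$, and extend the list periodically. The selections are $\xi_t\in I_t$, $t\ge0$, and step $n+1$ consists of those with $nN\le t<(n+1)N$. Put
\[
b_i(t)=B_i(0)+\#\{s<t:\xi_s=i\},\qquad\bar t=N\lfloor t/N\rfloor,\qquad d(t)=b(t)-b(\bar t),
\]
so that $B(n)=b(nN)$. Let $\PP$ be the law of $(\xi_t)$ in the urn \eqref{model}, and $\Q$ its law in the sequential urn. Given $\mathcal H_t=\sigma(\xi_s:s<t)$, the probabilities of $\xi_t=i\in I_t$ under $\PP$ and $\Q$ are respectively
\[
p_t(i)=\frac{b_i(\bar t)}{b_{I_t}(\bar t)}\qquad\text{and}\qquad q_t(i)=\frac{b_i(t)}{b_{I_t}(t)}.
\]
Their ratio is
\begin{equation}\label{rho}
\rho_t(i)=\frac{p_t(i)}{q_t(i)}=\Big(1-\frac{d_i(t)}{b_i(t)}\Big)\Big(1+\frac{d_{I_t}(t)}{b_{I_t}(\bar t)}\Big)\in[1/N,N].
\end{equation}
By \eqref{edge}, $b_{I_t}(\bar t)\ge(t+1)/N$. Hence
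\begin{equation}\label{kappa}
|\rho_t(i)-1|\le C\Big(\frac1{t+1}+\frac{d_i(t)}{b_i(t)}\Big)\le C\kappa_t,\qquad\kappa_t:=\frac1{t+1}+\sum_j\frac{d_j(t)}{b_j(t)}.
\end{equation}
The $j$-th ball added to vertex $i$ is counted in $d_i(t)$ for at most $N$ values of $t$, and for each of them $b_i(t)\ge j$ and $t\ge j$. Moreover $d_i(t)\le N$. Consequently, for \emph{every} sequence of selections, every $T\ge2$ and every $a>0$,
\begin{equation}\label{sums}
\sum_{t\ge0}\kappa_t^2\le C,\qquad\sum_{t<T}\kappa_t\le C\log T,\qquad\sum_{t\ge0}\frac{\kappa_t}{(t+1)^a}\le C_a .
\end{equation}

\begin{lemma}\label{equiv}
The $\Q$-martingale $D_T=\prod_{t<T}\rho_t(\xi_t)$ converges almost surely and in $L^2(\Q)$ to a limit $D>0$, and $\E_\Q|D-D_T|\le CT^{-1/4}$. In particular, $\PP$ and $\Q$ are equivalent and $d\PP/d\Q=D$.
\end{lemma}

\begin{proof}
Let $\sigma_t^2=\sum_iq_t(i)(\rho_t(i)-1)^2$. Since $q_t(i)\le Nb_i(t)/(t+1)$, the first bound in \eqref{kappa} gives $\sigma_t^2\le C\kappa_t/(t+1)$. By \eqref{sums} with $a=1/2$, we get $\sum_{t\ge T}\sigma_t^2\le C(T+1)^{-1/2}$ surely. As $D_t^2/\prod_{s<t}(1+\sigma_s^2)$ is a $\Q$-martingale,
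\[
\E_\Q D_t^2\le e^{C(T+1)^{-1/2}}\,\E_\Q D_T^2\qquad(t\ge T\ge0).
\]
So $(D_t)$ is bounded in $L^2$, and $\E_\Q(D-D_T)^2\le CT^{-1/2}$. Finally, $\sum_t(\rho_t(\xi_t)-1)$ converges almost surely, being an $L^2$-bounded martingale, and the sum of the squares of its terms is bounded. Hence $D>0$ almost surely.
\end{proof}

We now construct the sequential urn from $W$. Let $\cE=(\cE_t)_{t\ge0}$ be independent mean-one exponential variables, independent of $W$. Set $\lambda(0)=W$ and
\begin{equation}\label{lambda}
r_t(i)=\frac{\lambda_i(t)}{\lambda_{I_t}(t)}\,\one_{\{i\in I_t\}},\qquad\lambda(t+1)=\lambda(t)+\cE_t\,r_t .
\end{equation}
Given $(W,\cE)$, draw the $\xi_t$ independently, with $\xi_t$ of law $r_t$.

\begin{lemma}\label{coupling}
The sequence $(\xi_t)$ has law $\Q$. Given $\mathcal H_t$, the $\lambda_i(t)$ are independent Gamma variables of shapes $b_i(t)$ and rate $1$. Moreover, $\Theta(\lambda(t))=\Theta(W)$ for all $t$.
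\end{lemma}

\begin{proof}
Suppose the second assertion holds at time $t$, and let $I=I_t$. Given $\mathcal H_t$, the variables $r_t$, $\lambda_I(t)$, $(\lambda_j(t))_{j\notin I}$ and $\cE_t$ are independent. The first is Dirichlet with parameters $(b_i(t))_{i\in I}$, and the second is Gamma of shape $b_I(t)$. Thus $\xi_t=i$ has conditional probability $q_t(i)$.

Conditioning further on $\xi_t=i$ multiplies the joint density by a constant times $r_t(i)$. This preserves independence and makes $r_t$ Dirichlet with parameters $(b_j(t+1))_{j\in I}$. The variable $\lambda_I(t)+\cE_t$ is Gamma of shape $b_I(t+1)$, and on $I$ we have $\lambda(t+1)=(\lambda_I(t)+\cE_t)r_t$. This gives the second assertion at time $t+1$, and the first two follow by induction.

For the third, $\log\lambda(t+1)-\log\lambda(t)$ is a multiple of $\one_I$, which is orthogonal to $K$.
\end{proof}

By Theorem \ref{convergence} and Lemma \ref{equiv}, $x(n)\to x(\infty)\in\Omega^\circ$ almost surely under $\Q$ as well. So $B_i(n)\to\infty$ for $i\in S$, and Lemma \ref{coupling} shows that $\lambda_i(nN)/B_i(n)\to1$ in probability for these $i$. Therefore
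\[
\Theta(W)-\Theta(x(n))=\Theta(\lambda(nN))-\Theta(B(n))\longrightarrow0
\]
in probability. By Lemma \ref{polytope}(b), $x(\infty)=\pi(W)$ almost surely. This proves Theorem \ref{law}(a). \qed

\section{Comparison of the two laws}\label{s:compare}

In this section and the next, $\E$ and $\Pr$ refer to the coupling of Lemma \ref{coupling}. We assume $K\neq\{0\}$, since otherwise Theorem \ref{law}(b) is immediate. By Section \ref{s:seq}, $d\mu=h\,d\nu$ with
\begin{equation}\label{h}
h(v)=\E[D\mid\pi(W)=v].
\end{equation}
Write $W=RX$, where $R=\sum_iW_i$. The Gamma variable $R$ is independent of the Dirichlet vector $X$, and $\pi(W)=\pi(X)$. So the next proposition gives $C^{-1}\le h\le C$ almost everywhere.

\begin{proposition}\label{bounds}
Almost surely, $C^{-1}\le\E[D\mid X]\le C$.
\end{proposition}

\begin{proof}
Let $\mathcal G_t=\sigma(W;\ \cE_s,\xi_s:s<t)$. Given $\mathcal G_t$, the selection $\xi_t$ has law $r_t$. Put $\ell_t=\sum_ir_t(i)\log\rho_t(i)$, and let $M_T=\sum_{t<T}(\log\rho_t(\xi_t)-\ell_t)$. This is a martingale whose increments are bounded by the predictable quantities $C\kappa_t$. By \eqref{sums} it converges to a limit $M$, and Hoeffding's lemma with Fatou's lemma gives
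\begin{equation}\label{hoeffding}
\E[e^{\pm2M}\mid W]\le C .
\end{equation}

We next bound the drift. Since $\sum_iq_t(i)(\rho_t(i)-1)=0$, \eqref{rho} and \eqref{kappa} give
\[
|\ell_t|\le C\kappa_t^2+C\kappa_t\|r_t-q_t\|,\qquad\|r_t-q_t\|\le C\min\Big\{1,\frac{\|\lambda(t)-b(t)\|}{t+1}\Big\}.
\]
Let $\tau\ge2$ be the least integer such that $\|\lambda(t)-b(t)\|\le t^{2/3}$ for all $t\ge\tau$. Splitting the sum at $\tau$ and using the three bounds in \eqref{sums}, we obtain $\sum_t|\ell_t|\le C\log\tau$.

The process $\lambda(t)-b(t)$ is a $(\mathcal G_t)$-martingale. It starts at a point of norm at most $R+N_0$, and its increments have norm at most $\cE_t+1$. Since $R$ and $\cE$ are independent of $X$, Burkholder's inequality gives $\E[\|\lambda(t)-b(t)\|^k\mid X]\le C_kt^{k/2}$ for all $k\ge2$ and $t\ge1$. By Markov's inequality and a union bound, $\E[\tau^k\mid X]\le C_k$ for every $k$.

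Thus $D^{\pm1}\le e^{\pm M}\tau^C$, and Cauchy--Schwarz with \eqref{hoeffding} yields $\E[D^{\pm1}\mid X]\le C$. Finally, $\E[D\mid X]\ge1/\E[D^{-1}\mid X]$ by Jensen's inequality.
\end{proof}

\section{Smoothness: Proof of Theorem \ref{law}(b)}\label{s:smooth}

We have $\E[D_T\mid W,\cE]=\Psi_T(r_0,\dots,r_{T-1})$, where $\Psi_T$ is the polynomial
\[
\Psi_T(r)=\sum_{\xi_0,\dots,\xi_{T-1}}D_T(\xi)\prod_{t<T}r_t(\xi_t).
\]
We shall let $W$ become complex. The first lemma shows that $\Psi_T$ remains polynomially bounded under complex perturbations of $r$ of fixed relative size.

\begin{lemma}\label{complex}
Let $T\ge2$. For $t<T$, let $r_t$ be a probability vector on $I_t$, and let $\tilde r_t$ be a complex vector on $I_t$ with sum $1$ and $|\tilde r_t(i)-r_t(i)|\le r_t(i)/2$ for all $i$. Then $|\Psi_T(\tilde r)|\le T^C$.
\end{lemma}

\begin{proof}
Allow an extra value $\xi_t=\dagger$. Put $\chi_{t,i}=\one_{\{\xi_t=i\}}$ for $i\in V$, and
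\[
b_i(t)=B_i(0)+\sum_{s<t}\chi_{s,i},\qquad
\beta_t=B_{I_t}(0)+\lfloor t/N\rfloor+\sum_{\substack{s<\bar t\\ s\not\equiv t\ (\mathrm{mod}\,N)}}\ \sum_{i\in I_t}\chi_{s,i}.
\]
Define
\[
\mathcal D(u,u')=\prod_{t<T}\Big(1+u\sum_{\bar t\le s<t}\sum_{i\in I_t}\frac{\chi_{s,i}\chi_{t,i}}{b_i(t)}\Big)\Big(1+u'\sum_{\bar t\le s<t}\sum_{i\in I_t}\frac{\chi_{s,i}}{\beta_t}\Big).
\]
When $\dagger$ does not occur, $\beta_t=b_{I_t}(\bar t)$, so $D_T=\mathcal D(-1,1)$ by \eqref{rho}.

Let $\tilde\E$ denote integration against the complex measure $\bigotimes_t\tilde r_t$, which does not charge $\dagger$. Let $\E^\dagger$ denote expectation when the $\xi_t$ are independent, equal to $i$ with probability $r_t(i)/2$ and to $\dagger$ with probability $1/2$. If $\phi\ge0$, then
\begin{equation}\label{one}
|\tilde\E\,\phi(\xi_t)|\le3\,\E^\dagger\phi(\xi_t).
\end{equation}
If $0\le\phi\le1$ and $\phi(\dagger)=1$, then, because $\tilde r_t-r_t$ has sum zero,
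\begin{equation}\label{two}
|\tilde\E\,\phi(\xi_t)|\le\sum_ir_t(i)\phi(i)+\frac12\sum_ir_t(i)(1-\phi(i))=\E^\dagger\phi(\xi_t).
\end{equation}

Expand $\mathcal D(-1,1)$. Each term is $\pm G$, where $G$ is a product of some number $k$ of indicators and of reciprocals of variables $b_i(t)$ and $\beta_t$. Writing each reciprocal as $1/y=\int_0^1z^{y-1}dz$ exhibits $G$ as a positive mixture of products $\prod_t\phi_t(\xi_t)$ with $0\le\phi_t\le1$. We have $\phi_t(\dagger)=1$ except at the times, at most $k$ in number, that carry one of the indicator factors. By \eqref{one} and \eqref{two}, $|\tilde\E G|\le3^k\,\E^\dagger G$. Summing over the terms,
\[
|\Psi_T(\tilde r)|\le\E^\dagger\mathcal D(9,3).
\]
If $\xi_t$ is the $j$-th selection of $i$, then $b_i(t)\ge j$. Also $\beta_t\ge(t+1)/N$. So for every $\xi$,
\[
\mathcal D(9,3)\le\prod_{j=1}^T\Big(1+\frac{9N}j\Big)^m\prod_{t<T}\Big(1+\frac{3N^2}{t+1}\Big)\le T^C.\qedhere
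\]
\end{proof}

The second lemma shows that the recursion \eqref{lambda} amplifies relative errors more slowly than any power of time. The bound is uniform up to the boundary of the simplex.

\begin{lemma}\label{stable}
For every $\eps>0$ there is a function $\Lambda\ge1$ of $(R,\cE)$, with finite moments of all orders, such that almost surely the following holds. Let $\lambda(0)$ be any positive vector with sum $R$, let $T\ge2$, and let $v(0)\in\mathbb C^m$ satisfy $\|v(0)\|\le\Lambda^{-1}T^{-\eps}$. Then the solution $\tilde\lambda$ of \eqref{lambda} started from $\lambda(0)e^{v(0)}$ is well defined up to time $T$, and
\[
\tilde\lambda(t)=\lambda(t)e^{v(t)}\quad\text{with}\quad\|v(t)\|\le1/10\qquad(t\le T).
\]
\end{lemma}

\begin{proof}
Put $a_t=\cE_t/\lambda_{I_t}(t+1)\le1$. Suppose $\|v(t)\|\le1/10$, and let $\omega=\sum_jr_t(j)(e^{v_j(t)}-1)$. Then $\tilde\lambda_{I_t}(t)=\lambda_{I_t}(t)(1+\omega)\ne0$, and we may take
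\begin{equation}\label{v}
\begin{aligned}
v(t+1)&=v(t)+\one_{I_t}\log\Big(1-\frac{a_t\omega}{1+\omega}\Big)\\
&=v(t)-a_t\one_{I_t}\sum_jr_t(j)v_j(t)+O(a_t\|v(t)\|^2).
\end{aligned}
\end{equation}
In particular $\|v(t+1)-v(t)\|\le Ca_t\|v(t)\|$.

Fix $\delta\in(0,1/4)$. We shall find a function $\Lambda_0\ge1$ of $(R,\cE)$ with finite moments such that, for $t\ge1$,
\begin{equation}\label{boot}
\max_{s<t}\|v(s)\|\le\delta^2\quad\Longrightarrow\quad\|v(t)\|\le C_\delta\Lambda_0\,t^{C\delta}\|v(0)\|,
\end{equation}
with $C$ independent of $\delta$ and $C_\delta\ge1$. Choosing $C\delta\le\eps$ and $\Lambda=C_\delta\Lambda_0/\delta^2$, the lemma follows by induction on $t$. Assume then the hypothesis of \eqref{boot}.

\smallskip\noindent\emph{Step 1: early times.}
Let $t_j=Nj^4$, and let $G_{l,j}=\sum_{n<j^4}\cE_{nN+l}$ for $0\le l<N$. Let $j_0\ge2$ be the least integer such that, for all $j\ge j_0$ and all $l$,
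\[
R\le j^3,\qquad|G_{l,j}-j^4|\le j^3,\qquad\big|G_{l,j+1}-G_{l,j}-\big((j+1)^4-j^4\big)\big|\le j^2 .
\]
Bernstein's inequality gives $\Pr[j_0>j]\le Ce^{-j/C}$. We have
\[
a_t\le\bar a_t:=\cE_t\Big/\sum_{s\le t,\ s\equiv t\ (\mathrm{mod}\,N)}\cE_s .
\]
By the beta--gamma algebra the $\bar a_t$ are independent. They take values in $[0,1]$ and have means $1/(\lfloor t/N\rfloor+1)$. Hence $\E\exp(k\sum_{s<t_j}\bar a_s)\le j^{C_k}$ for $j\ge2$ and $k>0$. By Cauchy--Schwarz on each event $\{j_0=j\}$, the variable $\Lambda_0=\exp(C\sum_{s<t_{j_0}}\bar a_s)$ has finite moments of all orders. By \eqref{v}, $\|v(s)\|\le\Lambda_0\|v(0)\|$ for $s\le\min(t,t_{j_0})$. So we may assume $t_J\le t<t_{J+1}$ with $J\ge j_0$.

\smallskip\noindent\emph{Step 2: averaging over blocks.}
For $j\ge j_0$, let $R_j=\sum_i\lambda_i(t_j)=Nj^4+O(j^3)$ and $z_j=\lambda(t_j)/R_j$. Since $\lambda_I(t_j)\ge j^4/2$ for every $I$, we have $z_j\in\Delta$. During the block $[t_j,t_{j+1})$, the variables $\cE_s$ of each hyperedge sum to $4j^3+O(j^2)$, and $\lambda$ moves by $O(j^3)$. For $s$ in the block and $i\in I=I_s$, it follows that
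\[
r_s(i)=\frac{(z_j)_i}{(z_j)_I}+O(1/j),\qquad a_s=\frac{\cE_s}{Nj^4(z_j)_I}\big(1+O(1/j)\big).
\]
In particular, the $a_s$ sum to $O(1/j)$ over the block. Write $v^j=v(t_j)$. Summing \eqref{lambda} and \eqref{v} over the block gives, for $j_0\le j<J$,
\begin{align}
z_{j+1}&=z_j+\tfrac4jF(z_j)+O(j^{-2}),\label{z}\\
v^{j+1}&=v^j-\tfrac4jA_jZ_jv^j+O\big((j^{-2}+\delta^2j^{-1})\|v^j\|\big).\label{vj}
\end{align}
Here $Z_j=\operatorname{diag}(z_j)$, and $A_j=\frac1N\sum_I\one_I\one_I^{\mathsf T}/(z_j)_I^2$ is bounded and positive semidefinite.

On $\Delta$ we have $\langle\nabla L,F\rangle\ge\|F\|^2$. So \eqref{z} gives $L(z_{j+1})-L(z_j)\ge\frac4j\|F(z_j)\|^2-Cj^{-2}$. As $L$ is bounded on $\Delta$, we get $\sum_{j_0\le j<J}\|F(z_j)\|^2/j\le C$. By \eqref{z} and Cauchy--Schwarz,
\begin{equation}\label{variation}
\sum_{j_0\le j<J}\|z_{j+1}-z_j\|\le C\sqrt{\log J}.
\end{equation}

\smallskip\noindent\emph{Step 3: an energy estimate.}
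With the Hermitian inner product and its norm $|\cdot|$, put $\mathcal N_j=\langle(Z_j+\delta)v^j,v^j\rangle$. Then $\delta\|v^j\|^2\le\mathcal N_j\le C\|v^j\|^2$. Completing the square, for every $v\in\mathbb C^m$,
\[
\operatorname{Re}\langle(Z_j+\delta)v,A_jZ_jv\rangle=\big|A_j^{1/2}(Z_j+\tfrac\delta2)v\big|^2-\tfrac{\delta^2}4\big|A_j^{1/2}v\big|^2\ge-C\delta^2\|v\|^2 .
\]
Together with \eqref{vj}, this gives
\[
\mathcal N_{j+1}\le\mathcal N_j\Big(1+\frac{C\delta}j+\frac C\delta\big(j^{-2}+\|z_{j+1}-z_j\|\big)\Big).
\]
By \eqref{variation}, $\mathcal N_J\le J^{C\delta}e^{C\sqrt{\log J}/\delta}\mathcal N_{j_0}\le C_\delta J^{2C\delta}\mathcal N_{j_0}$. Finally, $\|v(t)\|\le C\|v^J\|$ and $J\le t$. This proves \eqref{boot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}(b)]
By Section \ref{s:compare}, under $\PP$ the vector $\Theta(x(\infty))$ has a density $f$ on $K$, with $C^{-1}g\le f\le Cg$ almost everywhere. Its Fourier transform is $\hat f(\zeta)=\E[De^{\ii\langle\zeta,Y\rangle}]$, $\zeta\in K$. We show that $\hat f$ decays faster than any power.

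Let $\varphi(\theta)=\prod_i\exp(B_i(0)\theta_i-e^{\theta_i})/\Gamma(B_i(0))$ be the density of $\log W$. If $\theta$ has this density, then $u(\theta)=e^\theta/\sum_je^{\theta_j}$ has the law of $X$, and $\Theta(u(\theta))=\Pi\theta$. For fixed $(R,\cE)$, let $\Phi(\theta)=\Psi_T(r)$, where $r$ is computed from \eqref{lambda} with $\lambda(0)=Ru(\theta)$. Since $X$ is independent of $(R,\cE)$,
\[
\E[D_Te^{\ii\langle\zeta,Y\rangle}]=\E\int_{\R^m}\Phi(\theta)\varphi(\theta)e^{\ii\langle\zeta,\theta\rangle}\,d\theta .
\]

Fix $\eps>0$ and let $\eta=(20\Lambda T^\eps)^{-1}$. Replacing $\theta$ by $\theta+\ii y$, with $y$ real and $\|y\|<2\eta$, multiplies $\lambda(0)$ by $e^{v(0)}$ with $\|v(0)\|\le3\|y\|$. Lemma \ref{stable} applies. So no denominator in \eqref{lambda} vanishes, and the perturbed vectors
\[
\tilde r_t(i)=\frac{r_t(i)e^{v_i(t)}}{\sum_jr_t(j)e^{v_j(t)}}
\]
satisfy the hypothesis of Lemma \ref{complex}. Hence $\Phi$ is holomorphic and bounded by $T^C$ on the strip $\|y\|<2\eta$.

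On this strip $\varphi$ decays exponentially, and $\int|\varphi(\theta+\ii y)|\,d\theta=\prod_i(\cos y_i)^{-B_i(0)}\le C$. Choose a coordinate $j$ with $|\zeta_j|=\|\zeta\|$, and shift the contour in $\theta_j$ by $\ii\eta\operatorname{sign}\zeta_j$. For every $k\geq1$ we obtain
\[
\big|\E[D_Te^{\ii\langle\zeta,Y\rangle}]\big|\le CT^C\,\E e^{-\eta\|\zeta\|}\le C_{k,\eps}\,T^C\big(T^\eps/\|\zeta\|\big)^k ,
\]
where $C$ does not depend on $k$. For $\|\zeta\|\ge2$, take $T=\lceil\|\zeta\|^{1/(2\eps)}\rceil$ and then $k$ large. Adding the error $CT^{-1/4}$ from Lemma \ref{equiv} gives
\[
|\hat f(\zeta)|\le C_\eps\|\zeta\|^{-1/(8\eps)} .
\]
Since $\eps$ is arbitrary, $f\in C^\infty(K)$. By Lemma \ref{polytope}, $h=(f/g)\circ\Theta$ is smooth and lies between $C^{-1}$ and $C$ everywhere. The last assertion of the theorem follows because $g>0$ and $\Theta$ is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bipartite}]
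The uniform vector is a critical point of the concave function $L$. So $S=V$, and $K$ is spanned by $\one_A-\one_{A'}$. By Lemma \ref{polytope}(b), the value $p$ of $\pi(W)$ on $A$ is determined by
\[
\frac m2\log\frac p{2/m-p}=Z:=\sum_{i\in A}\log W_i-\sum_{j\in A'}\log W_j .
\]
With Theorem \ref{law}, this gives all but the last assertion.

The transform $\E e^{sZ}$ is a constant times $\prod_{i\in A}\Gamma(B_i(0)+s)\prod_{j\in A'}\Gamma(B_j(0)-s)$. It decays exponentially on vertical lines. In the strip $-b-\frac12\le\operatorname{Re}s\le0$, its only pole is at $s=-b$ and has order $k$. Moving the inversion contour past this pole shows that the density of $Z$ is asymptotic to a positive constant times $|z|^{k-1}e^{bz}$ as $z\to-\infty$. A change of variables from $z$ to $p$ finishes the proof.
\end{proof}

\section{Nonlinear reinforcement: Proof of Theorem \ref{allalpha}}\label{s:alpha}

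By Theorem \ref{convergence} we may assume $\alpha\ne1$. In this section, constants may depend on $\alpha$ and on the realization. We still have $x(n)\in\Delta$, and
\[
x(n+1)-x(n)=\gamma_n\big[F^\alpha(x(n))+u_n\big],\qquad\gamma_n=N/N_{n+1},
\]
where the $u_n$ are bounded martingale differences and
\[
F_i^\alpha(v)=-v_i+\frac1N\sum_{I\ni i}\frac{v_i^\alpha}{\sum_{j\in I}v_j^\alpha}.
\]
The martingale $\sum_nn^{1/3}\gamma_nu_n$ is bounded in $L^2$, so it converges almost surely. By Abel summation, $e_n:=\sum_{k\ge n}\gamma_ku_k=O(n^{-1/3})$. The sequence $y(n)=x(n)+e_n$ satisfies
\begin{equation}\label{y}
y(n+1)=y(n)+\gamma_nF^\alpha(x(n)).
\end{equation}
Let $P$ be the random set of vertices with $\liminf_nx_i(n)>0$.

\begin{lemma}\label{dichotomy}
Almost surely, $x_i(n)=O(n^{-1/3})$ for all $i\notin P$. If $\alpha<1$, then $P=V$ almost surely.
\end{lemma}

\begin{proof}
Let $\alpha>1$. There is $\delta>0$ such that $F_i^\alpha(v)\le-v_i/2$ whenever $v\in\Delta$ and $v_i\le3\delta$. If $i\notin P$, choose $n$ with $y_i(n)\le2\delta$ and $\|e_k\|\le\delta$ for all $k\ge n$. By \eqref{y} and induction,
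\[
y_i(k+1)\le(1-\gamma_k/2)\,y_i(k)+\gamma_k\|e_k\|/2\le2\delta\qquad(k\ge n).
\]
Since $k\gamma_k\to1$ and $\frac12>\frac13$, this recursion gives $y_i(k)\le Ck^{-1/3}$.

Let $\alpha<1$, and put $U_n=\psi(N_n)-\psi(B_i(n))$, so that $|U_n+\log x_i(n)|\le1$. Vertex $i$ receives a ball at step $n+1$ with conditional probability at least $x_i(n)^\alpha/m$. Hence
\[
\E[U_{n+1}-U_n\mid\mathcal F_n]\le\frac1{N_n}\Big(N-\frac{x_i(n)^{\alpha-1}}m\Big),
\]
which is negative when $x_i(n)\le\delta$, for a suitable $\delta\in(0,1)$. The squared increments of $\psi(B_i(n))$ sum to at most $N\sum_jj^{-2}$. So the martingale part $M_n$ of $U_n$ is bounded in $L^2$, and hence almost surely bounded. Considering the last time before $n$ at which $x_i>\delta$, if there is one, we get
\[
U_n\le\max\{U_0,\ 1+\log(1/\delta)+N\}+2\sup_k|M_k| .
\]
Thus $i\in P$.
\end{proof}

Fix a realization for which the lemma holds. Every hyperedge meets $P$, because $x(n)\in\Delta$. Therefore
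\[
\ell(y)=-\sum_{i\in P}y_i+\frac1{\alpha N}\sum_{I\in E}\log\sum_{j\in I\cap P}y_j^\alpha
\]
is real analytic on $(0,\infty)^P$. From now on we restrict $y(n)$ to $P$ and take $n$ large. Then $y(n)$ stays in a compact box $\mathcal K\subset(0,\infty)^P$, and \eqref{y} with Lemma \ref{dichotomy} gives
\begin{equation}\label{grad}
y_i(n+1)-y_i(n)=\gamma_n\big[y_i(n)\,\partial_i\ell(y(n))+O(n^{-1/3})\big].
\end{equation}
By Taylor's formula,
\[
\ell(y(n+1))-\ell(y(n))\ge\gamma_n\big(C^{-1}\|\nabla\ell(y(n))\|^2-Cn^{-2/3}\big).
\]
Put $g_n=\|\nabla\ell(y(n))\|+n^{-1/3}$ and $\ell_n=\ell(y(n))-C'n^{-2/3}$. If $C'$ is large, then $\ell_{n+1}-\ell_n\ge\gamma_ng_n^2/C$. So $\ell_n$ increases strictly to a finite limit $\ell_\infty$. Let $d_n=\ell_\infty-\ell_n>0$.

The \L ojasiewicz inequality \cite{Loj} states that every point $a$ in the domain of a real analytic function $\ell$ has a neighborhood on which $|\ell-\ell(a)|^\beta\le C\|\nabla\ell\|$, for some $C$ and some $\beta\in[\frac12,1)$. Cover the compact set $\mathcal K\cap\{\ell=\ell_\infty\}$ by finitely many such neighborhoods, and let $\beta$ be the largest of their exponents. Eventually $y(n)$ stays in their union, so $d_n^\beta\le Cg_n$. By concavity,
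\[
d_n^{1-\beta}-d_{n+1}^{1-\beta}\ge(1-\beta)d_n^{-\beta}(d_n-d_{n+1})\ge\gamma_ng_n/C .
\]
Hence $\sum_n\gamma_ng_n<\infty$. By \eqref{grad}, $y(n)$ converges, and so does $x(n)$.

Since $\sum_n\gamma_n=\infty$, the limit of $y(n)$ is a critical point of $\ell$. If $\alpha<1$, then $P=V$ and $\ell$ is strictly concave on $(0,\infty)^m$, so this critical point is unique. \qed

\section{Concluding remarks}\label{s:final}

\begin{remark}\label{example}
The factor $h$ need not be constant. Let $E$ consist of two copies of $\{1,2\}$, and let $B(0)=(1,1)$. Under $\nu$ the first coordinate is uniform, so $\int v_1v_2\,d\nu=1/6$. In the urn \eqref{model}, each step multiplies $\E[x_1(n)x_2(n)]$ by $1-2/N_{n+1}^2$. Hence
\[
\int v_1v_2\,d\mu=\frac14\prod_{k\ge2}\Big(1-\frac1{2k^2}\Big)=\frac{\sin(\pi/\sqrt2)}{\pi\sqrt2}=0.179\ldots
\]
\end{remark}

\begin{remark}
The limit also has law exactly $\nu$ if at each time a single hyperedge is drawn uniformly from $E$, independently of the past. This is the linear case of the WARM model \cite{HHKR}, with rational weights. Indeed, Lemma \ref{super} then holds with $N/N_n$ replaced by the reciprocal of the number of balls and with no error term, so Section \ref{s:conv} applies. Lemma \ref{coupling} holds conditionally on the sequence of hyperedges.
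\end{remark}

For the urn \eqref{model}, the exact law is given by \eqref{h}, but we have no closed form for $h$. We also do not know whether $h$ is real analytic; our proof gives only $C^\infty$, because of the factor $T^\eps$ in Lemma \ref{stable}. For $\alpha>1$, we have not determined which equilibria are limits with positive probability.

\end{document}
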